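# Quantum theory of preparation and measurement without an additivity postulate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability rule of Pegg, Barnett and Jeffers treats preparation and measurement alike. It was first postulated and later deduced from an additive function on operators. Here we derive it without assuming that outcome probabilities are non-contextual or proportional to an additive function. We require that retrodiction depend, continuously, on the detected ray alone, that every basis have an unbiased measurement, and that independent experiments give independent retrodictions. The derivation covers qubits and infinite-dimensional systems. It rests on an extension of Gleason's theorem in which each basis carries its own unknown positive weights.

## 1. Introduction

A record of preparations and measurements can be read in two directions: to predict a measurement result or to retrodict a preparation. Aharonov *et al.* [1] introduced states for the second purpose, and Belinfante [2] objected that their use requires a uniform distribution of preparations. Pegg, Barnett and Jeffers [3] removed this restriction. They attached non-negative operators $\hat\Lambda_i$ and $\hat\Gamma_j$ to preparation events $i$ and measurement events $j$, and postulated

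$$P(i,j)=\frac{\mathrm{Tr}(\hat\Lambda_i\hat\Gamma_j)}{\mathrm{Tr}(\hat\Lambda\hat\Gamma)},\qquad \hat\Lambda=\sum_i\hat\Lambda_i,\quad \hat\Gamma=\sum_j\hat\Gamma_j. \tag{1}$$

They also showed that (1) is equivalent to the usual predictive rule.

Barnett *et al.* [4] later derived this form of the probabilities, extending the theorems of Gleason [5] and of Busch and Caves *et al.* [6]. Theirs is the work closest to ours. They assume that, for each preparation, the probability of an outcome is proportional to a function $w$ of its operator, and that $w(\hat A+\hat B)=w(\hat A)+w(\hat B)$ for all non-negative operators. Gleason-type arguments have been adapted to smaller classes of measurements [7], to a qubit within a composite system [8] and to retrodiction [9]. In each case an outcome has a numerical weight that is carried unchanged from one device to another. Zhang [10] has recently stressed how much derivations of the Born rule depend on additivity.

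Other approaches argue for non-contextuality from no-signalling [11], allow a finite amount of information about the context [12], or use unitary dynamics, composition and finite state estimation [13]. Recent axiomatic studies of retrodiction [14, 15] begin with theories whose probabilities are already linear in effects.

In this paper the probability of an outcome may depend on the entire device. We require only that the *inference* drawn from the outcome should not. Together with two natural conditions, this yields the device operators, their positivity and rule (1). As in Gleason's approach, we take the Hilbert space and the labelling of outcomes by rays as given.

## 2. Devices and recorded events

Alice prepares a system with a complex separable Hilbert space $\mathcal H$ of dimension at least two. Her device has finitely many readout events $i$, with *a priori* probabilities $p_i>0$. We attach no vectors or operators to these events. A second, independent device prepares a *spectator* system. Its space $\mathcal H'$ is of the same kind, and its finitely many events $k$ have probabilities $p'_k>0$. A qubit with two possible preparations will serve.

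Bob measures either the system or the pair. We call his device *sharp* if each recorded event $j$ is labelled by a ray of the relevant space. The labels need not be orthogonal or complete, and Bob may discard results. We list only events of non-zero probability, and we write $|b\rangle$ for a unit vector in the ray $b$.

For each device the recorded events have a joint distribution $P(i,j)$, or $P(i,k,j)$ for the pair. So far these distributions are arbitrary, and those of different devices are unrelated.

## 3. Fundamental rule

### 3.1. *Postulates*

**(A) Retrodictive states.** If event $j$ of a sharp device for the pair has label $c$, then $P(i,k\,|\,j)=\pi_{ik}(c)$. Here $\pi_{ik}$ is a continuous function of the ray, the same for all devices.

**(B) Unbiased devices.** Every orthonormal basis of $\mathcal H\otimes\mathcal H'$ is the list of labels of at least one sharp device that leaves the preparation statistics unchanged, so that $P(i,k)=p_ip'_k$.

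**(C) Independence.** For product rays,

$$\pi_{ik}(b\otimes b')=\pi_i(b)\,\pi'_k(b'). \tag{2}$$

Here $\pi_i(b)$ is the value of $P(i\,|\,j)$ for any event with label $b$ on the system alone, and $\pi'_k(b')$ is the corresponding probability for the spectator. The spectator carries some information, meaning that $\pi'$ is not constant.

None of these postulates equates the probabilities of an outcome in two different devices.

**Theorem 1.** *Under (A)–(C) there are bounded non-negative operators $\hat\Lambda_i$ on $\mathcal H$, whose sum has $\langle b|\hat\Lambda|b\rangle>0$ for every ray, such that*

$$\pi_i(b)=\frac{\langle b|\hat\Lambda_i|b\rangle}{\langle b|\hat\Lambda|b\rangle}. \tag{3}$$

*Every sharp device for the system, biased or not, obeys (1) with these operators and with $\hat\Gamma_j=t_j|b_j\rangle\langle b_j|$, where $b_j$ is the label and $t_j>0$. Unless $\pi$ is constant, the $\hat\Lambda_i$ are unique up to a common factor. In finite dimensions they can be scaled so that $\hat\Lambda_i=p_i\hat\rho_i$, with $\hat\rho_i$ a density operator.*

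If there are infinitely many events $j$, the denominator of (1) means the sum of the numerators.

### 3.2. *Balanced functions*

Let $v(c)$ be the vector with components $v_{ik}(c)=\pi_{ik}(c)-p_ip'_k$. By (A) and (B), every orthonormal basis $\{c_j\}$ satisfies

$$\sum_j P(j)\,v(c_j)=0,\qquad P(j)>0. \tag{4}$$

Gleason's theorem does not apply to (4), because the weights $P(j)$ are unknown and can vary arbitrarily with the basis.

We call a real function on rays *balanced* if, on every orthonormal basis, it either vanishes throughout or takes both signs. We call a vector function $v$ balanced if $\ell\cdot v$ is balanced for every vector $\ell$. Equation (4) implies this property, and the property turns out to be enough.

**Theorem 2.** *Let $v$ be a continuous balanced function, with values in $\mathbb R^n$, on the rays of a complex separable Hilbert space of dimension at least four. Suppose that its values span at least three dimensions. Then there are bounded Hermitian operators $\hat L_r$ and a single strictly positive function $\lambda$ such that*

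$$v_r(c)=\lambda(c)\,\langle c|\hat L_r|c\rangle,\qquad r=1,\dots,n. \tag{5}$$

We prove this in the Appendix. In finite dimensions every Hermitian operator has a basis in which its diagonal elements are equal. A balanced Hermitian form therefore has zero trace, and in particular the $\hat L_r$ are traceless.

### 3.3. *Derivation of the rule*

We now prove Theorem 1. If $\pi$ is constant, (3) holds with $\hat\Lambda_i=\pi_i\hat 1$. Otherwise choose $i$ and $k$ such that $f=\pi_i-p_i$ and $f'=\pi'_k-p'_k$ are both non-constant. On product rays, (2) gives

$$\sum_m v_{im}=f(b),\qquad \sum_m v_{mk}=f'(b'),\qquad v_{ik}=f(b)f'(b')+p'_kf(b)+p_if'(b'). \tag{6}$$

The functions $f$, $f'$ and $ff'$ are linearly independent, so the values of $v$ span at least three dimensions. The pair has dimension at least four. Theorem 2 therefore supplies operators $\hat L_{ik}$ and a function $\lambda$.

Keep $k$ fixed and choose $b'$ with $f'(b')\ne0$. Define operators on $\mathcal H$, now for every $i$, by

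$$\hat\Lambda=\frac{1}{f'(b')}\sum_m\langle b'|\hat L_{mk}|b'\rangle,\qquad \hat\Lambda_i=p_i\hat\Lambda+\sum_m\langle b'|\hat L_{im}|b'\rangle. \tag{7}$$

The second relation in (6), together with (5), shows that

$$\langle b|\hat\Lambda|b\rangle=\frac{1}{\lambda(b\otimes b')}>0. \tag{8}$$

The first relation in (6) holds for every $i$ and gives $\langle b|\hat\Lambda_i|b\rangle=\pi_i(b)\langle b|\hat\Lambda|b\rangle$. Hence the $\hat\Lambda_i$ are non-negative, sum to $\hat\Lambda$ and satisfy (3).

For any sharp device set $t_j=P(j)/\langle b_j|\hat\Lambda|b_j\rangle$. Then

$$P(i,j)=P(j)\,\pi_i(b_j)=\mathrm{Tr}(\hat\Lambda_i\hat\Gamma_j), \tag{9}$$

which is (1) with unit denominator.

For uniqueness, suppose that operators $\hat\Lambda'_i$ also satisfy (3). Take any finite-dimensional subspace on which some $\pi_i$ is non-constant. There we have

$$\langle\psi|\hat\Lambda_i|\psi\rangle\langle\psi|\hat\Lambda'|\psi\rangle=\langle\psi|\hat\Lambda'_i|\psi\rangle\langle\psi|\hat\Lambda|\psi\rangle \tag{10}$$

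as an identity of real polynomials. The positive definite form $\langle\psi|\hat\Lambda|\psi\rangle$ is irreducible and does not divide the first factor on the left. It must therefore be proportional to the second. Enlarging the subspace shows that $\hat\Lambda'$ is a multiple of $\hat\Lambda$, and (3) gives the same multiple for each $i$.

Finally, (4) applied to product bases shows that $\pi_i-p_i$ is balanced. In finite dimensions $\hat\Lambda_i-p_i\hat\Lambda$ is thus traceless. Scaling to $\mathrm{Tr}\hat\Lambda=1$ gives $\mathrm{Tr}\hat\Lambda_i=p_i$ and completes the proof.

In finite dimensions no further restriction on the $\hat\Lambda_i$ is possible. Ordinary quantum mechanics satisfies (A)–(C) for any density operators $\hat\rho_i$ whose average is invertible.

## 4. Particular devices

### 4.1. *Unbiased measurements*

The factors $t_j$ describe Bob's bias and in general cannot be fixed, since he may discard events as he likes. Such discarding rescales the $\hat\Gamma_j$, just as a change in Alice's frequencies rescales the $\hat\Lambda_i$.

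Suppose, however, that the dimension $d$ is finite, that the labels form an orthonormal basis and that $P(i)=p_i$. Summing (9) over $j$ gives

$$\sum_j t_j\langle b_j|\hat\rho_i|b_j\rangle=1\quad\text{for all } i. \tag{11}$$

One solution is $t_j=1$. By (3), it is the only solution precisely when the $d$ distributions $\pi(b_j)$ are linearly independent, a condition that can be checked from the record. In that case

$$P(j\,|\,i)=\langle b_j|\hat\rho_i|b_j\rangle. \tag{12}$$

The Born rule and its non-contextuality are thus conclusions of the theory.

### 4.2. *General measurements*

Still in finite dimensions, and with $\pi$ non-constant, let Bob add an ancilla with a fixed preparation. Suppose that the postulates also hold with system and ancilla in place of the system. Suppose too that reading the ancilla separately reveals nothing about Alice, so that $\pi_i(b\otimes e)=\pi_i(b)$.

Theorem 1 gives operators $\hat K_i$ on the enlarged space. By uniqueness, $\langle e|\hat K_i|e\rangle$ is a multiple of $\hat\Lambda_i$, with a factor independent of $i$. Summing over $i$ and taking the trace identifies the factor as $\langle e|\hat\sigma|e\rangle$, where $\hat\sigma=\mathrm{Tr}_{\mathcal H}\sum_i\hat K_i$. Product projectors span the Hermitian operators, so $\hat K_i=\hat\Lambda_i\otimes\hat\sigma$.

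A readout that merges a set $J$ of sharp events, with labels $c_j$, therefore obeys (1) with

$$\hat\Gamma_J=\sum_{j\in J}t_j\,\mathrm{Tr}_{\rm anc}\big[(\hat 1\otimes\hat\sigma^{1/2})|c_j\rangle\langle c_j|(\hat 1\otimes\hat\sigma^{1/2})\big]. \tag{13}$$

Since $\hat\sigma$ is invertible, an ancilla of dimension $d$ produces every non-zero non-negative operator up to scale. We thus recover the general measurement device operators of [3].

### 4.3. *Sharp preparations*

The argument makes no use of the order of events in time. We may instead label Alice's events by rays, leave Bob's finitely many events unlabelled, and exchange preparation and measurement in (A)–(C). Theorem 1 then gives

$$P(j\,|\,a)=\frac{\langle a|\hat\Gamma_j|a\rangle}{\langle a|\hat\Gamma|a\rangle} \tag{14}$$

for a prepared ray $a$, and again yields (1). Either the retrodictive or the predictive postulates are enough for the symmetric rule.

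## 5. Examples

We work here in finite dimensions. Let $g\ge0$ be a continuous function on rays and let the $\hat\rho_i$ have an invertible average. For each orthonormal basis set

$$P(i,j)=p_i\,\frac{\langle b_j|\hat\rho_i|b_j\rangle+g(b_j)}{1+\sum_m g(b_m)}. \tag{15}$$

This describes detectors with dark counts whose rate depends on the ray. The device is unbiased, and $P(i\,|\,j)$ depends only on $b_j$. Yet $P(j\,|\,i)$ generally depends on the whole basis.

Apply (15) first to the pair, with product preparations and with $g(c)$ the distance from $c$ to the set of product rays. Then (A)–(C) hold, although a product ray has different probabilities in different bases. Our postulates are therefore strictly weaker than the requirement that the independently prepared pair obey the Born rule, which is what the assumptions of [4–6] impose on its projectors.

Next apply (15) to the system alone. If $g$ is not differentiable at a ray where $\pi\ne p$, then (3) fails. The spectator is therefore needed in Theorem 1.

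Theorem 2 also tells us what happens without a spectator. Suppose that $d\ge4$, that (A) and (B) hold for the system alone, and that four of the functions $\pi_i$ are linearly independent. The values of $\pi-p$ then span at least three dimensions, so $\pi_i(b)=p_i+\lambda(b)\langle b|\hat L_i|b\rangle$ with traceless $\hat L_i$ summing to zero. For small $\epsilon>0$ put

$$\hat\Lambda_i=\frac{p_i}{d}\hat 1+\epsilon\hat L_i\ge0,\qquad \hat\Gamma(b)=|b\rangle\langle b|+\Big(\frac{\epsilon}{\lambda(b)}-\frac1d\Big)\hat 1. \tag{16}$$

Then $\mathrm{Tr}[\hat\Lambda_i\hat\Gamma(b)]=\epsilon\,\pi_i(b)/\lambda(b)$. Thus (1) still holds, with $\hat\Gamma_j$ proportional to $\hat\Gamma(b_j)$. The only extra freedom is a dark-count term, which may be negative.

Three preparations do not suffice for this last conclusion. In terms of the first two components of $|b\rangle$, let $q_1=|z_1|^2-|z_2|^2$ and $q_2=2\,\mathrm{Re}(z_1^*z_2)$. The function $v=(q_1^3,q_2^3)$ is balanced, because $\alpha q_1^3+\beta q_2^3$ has the sign of the traceless form $\alpha^{1/3}q_1+\beta^{1/3}q_2$. By Stiemke's lemma, stated in section A.3, positive weights satisfying (4) exist for each basis. Hence

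$$\pi=\big(\tfrac13+\epsilon q_1^3,\ \tfrac13+\epsilon q_2^3,\ \tfrac13-\epsilon q_1^3-\epsilon q_2^3\big) \tag{17}$$

satisfies (A) and (B) for the system alone when $\epsilon$ is small. But (5) would require the polynomial identity $q_1^3\langle\hat L_2\rangle=q_2^3\langle\hat L_1\rangle$. As $q_1$ and $q_2$ are coprime, this forces $\hat L_1=0$, which is impossible. The number three in Theorem 2 is therefore optimal.

## 6. Conclusion

We have obtained the symmetric rule (1) from conditions on what can be inferred from an outcome. No operator is assigned to a preparation in advance, and no additive or device-independent weight is assigned to an outcome. The operators and the trace formula follow for systems of every dimension from two to countable infinity.

In place of the additivity postulate of [4] we assume continuity and the presence of an independent spectator. Section 5 shows that the spectator cannot be omitted, and identifies the freedom that appears without it. We have not determined whether continuity can be dropped from Theorem 1. Nor have we settled Theorem 2 in dimension three, a case that Theorem 1 does not require.

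## Appendix

Here we prove Theorem 2. We write $S+T$ for the span of two subspaces and $S\ominus T$ for the orthogonal complement of $T$ in $S$. A *plane* is a two-dimensional subspace, and all bases are orthonormal. The distance between subspaces is the norm distance between their projectors. The rays then form a complete separable metric space.

Nearby orthonormal tuples differ by a unitary operator close to the identity. Consequently Gram–Schmidt orthonormalisation, and the selection of members of an orthonormal tuple, are continuous open maps. Under such maps, open dense sets have open dense inverse images.

Two of the ideas used have classical precedents. Bases on which a continuous function is constant were studied in [16]. The recovery of additive weights from a non-degenerate averaging rule is known in decision theory [17].

### A.1. *The sign of a subspace*

Let $f$ be real, continuous and balanced. Every closed subspace $S$ has a basis on which $f$ does not take both signs. To construct one, take a maximal orthonormal set of zeros of $f$ in $S$. On its orthogonal complement in $S$, $f$ has no zero, and so has a single sign by connectedness. Any basis of that complement completes the set.

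Give such a basis the sign $0$ if $f$ vanishes on it, and otherwise the sign that $f$ takes. If we adjoin such a basis of $S^\perp$, balance forces the two signs to be negatives of each other. The sign therefore depends only on $S$, and we call it $s_f(S)$. Clearly $s_{-f}=-s_f$. For orthogonal $S$ and $T$, joining bases gives

$$s_f(S+T)=\max\{s_f(S),s_f(T)\}\quad\text{if } s_f(S),\,s_f(T)\ge0. \tag{A 1}$$

**Lemma 1.** *If $f$ vanishes on a non-empty open set $N$, it vanishes everywhere.*

*Proof.* Let $a\in N$ and $b\perp a$. Choose a basis $(a_1,b_1)$ of $a+b$ with $a_1\in N$ and $a_1\ne a$. For any ray $x$ close to $b$, the plane $\Pi=x+b_1$ has both $\Pi\ominus x$ and $\Pi\ominus b_1$ in $N$. Hence $\mathrm{sgn} f(x)=s_f(\Pi)=\mathrm{sgn} f(b_1)$.

The sign of $f$ is thus constant on a full neighbourhood of each ray of $a^\perp$. By connectedness it has one value on $a^\perp$, and balance makes this value zero. So every ray orthogonal to an interior zero of $f$ is itself an interior zero. Any two rays have a common orthogonal ray, and the lemma follows. ∎

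### A.2. *Generic independence*

**Lemma 2.** *For $m=1,2,3$, the orthonormal $m$-tuples on which the values of $v$ are linearly independent form an open dense set.*

*Proof.* Openness is clear. By Lemma 1, $v$ cannot map a non-empty open set into a subspace of dimension two or less, since some $\ell$ annihilates that subspace without annihilating all values of $v$. This settles $m=1$.

For $m=2$, and then $m=3$, suppose that the values are dependent on a non-empty open set $O$ of tuples. By the previous case we can shrink $O$ until any $m-1$ of the values are independent. Their span $E$, of dimension $m-1$, is then the same for two tuples of $O$ that differ in only one member.

For $m=3$, take $(a_0,b_0,c_0)\in O$. As the dimension is at least four, there is $a_1\ne a_0$ with $(a_1,b_0,c_0)\in O$. For $a$ close to $a_1$, let $b$ and $c$ be the last two rays obtained by orthonormalising $(a_0,a,b_0,c_0)$. They tend to $b_0$ and $c_0$ as $a\to a_1$. The triples

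$$(a_0,b_0,c_0),\quad(a_0,b_0,c),\quad(a_0,b,c),\quad(a,b,c)$$

are therefore all in $O$, and share the same $E$. Hence $v(a)\in E$ for all $a$ near $a_1$, a contradiction. For $m=2$ the argument is the same with $c_0$ and $c$ omitted. ∎

### A.3. *The direction of a subspace*

We say that a vector $z$ *represents* $S$ if $s_{\ell\cdot v}(S)=\mathrm{sgn}(\ell\cdot z)$ for every $\ell$. A ray $a$ is represented by $v(a)$.

Stiemke's lemma [18] states that finitely many real vectors $y_j$ have a vanishing combination with strictly positive coefficients, unless some $\ell$ makes all $\ell\cdot y_j$ non-negative and at least one positive. Suppose that $z_S$, $z_T$ and $z_{S+T}$ represent orthogonal subspaces and their sum. By (A 1), no such $\ell$ exists for the vectors $z_S$, $z_T$, $-z_{S+T}$. Hence

$$z_{S+T}=\alpha z_S+\beta z_T\quad\text{for some }\alpha,\beta>0. \tag{A 2}$$

**Lemma 3.** *Every subspace $S$ of dimension at most three is represented by a vector $u(S)$ of length one or zero. On planes, $u$ is continuous wherever it is non-zero.*

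*Proof.* First consider, in place of $v$, a function $y=(\ell_1\cdot v,\ell_2\cdot v)$ with two components. The rays of a plane form a two-sphere on which orthogonal rays are antipodal. By the Borsuk–Ulam theorem, the plane has a basis on which the two values of $y$ coincide. This common value represents the plane. By (A 2), we can thus replace orthogonal rays $a,b$ by a basis of $a+b$ on which both values equal $\alpha y(a)+\beta y(b)$, with $\alpha,\beta>0$. We call this step *averaging*.

Now let $W$ have dimension three. If all its signs vanish, the zero vector represents it. Otherwise choose coordinates $(y_1,y_2)$ with $s_{y_1}(W)>0$. Start from a basis on which $y_1\ge0$ and average until $y_1>0$ on all three members. Their slopes $y_2/y_1$ lie in a compact interval $I$.

Consider all choices of a basis of $W$ and an interval $[\sigma,\tau]\subset I$ such that each member of the basis satisfies

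$$y_1\ge0,\qquad \sigma y_1\le y_2\le\tau y_1.$$

These choices form a non-empty compact set, so one of them minimises $\tau-\sigma$. At least one member of its basis has $y_1>0$, because $s_{y_1}(W)>0$. A member with $y_1=0$ has $y=0$, and averaging it with a non-zero member introduces no new slope. We may therefore assume that there are three slopes $t_1\le t_2\le t_3$ in $[\sigma,\tau]$.

If $t_1<t_3$, averaging the outer members gives slopes $t,t,t_2$ with $t_1<t<t_3$. These fit into a shorter interval, which is impossible. The slopes are thus equal, and $(1,t_1)$ represents $W$.

Returning to $v$, we have shown that on every two-dimensional subspace of $\mathbb R^n$ the function $\ell\mapsto s_{\ell\cdot v}(S)$ is the sign of a linear function. Its zero set is therefore a linear subspace that meets every two-dimensional subspace non-trivially. If this is all of $\mathbb R^n$, take $u(S)=0$. Otherwise it is a hyperplane. Choose $\ell_0$ with positive sign, and let $u(S)$ be the unit normal with $\ell_0\cdot u(S)>0$. Restriction to the span of $\ell_0$ and any $\ell$ shows that $u(S)$ represents $S$.

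Finally, if $\ell\cdot u(\Pi)>0$, the plane $\Pi$ has a basis on which $\ell\cdot v>0$, and so do all nearby planes. If $u(\Pi)\ne0$ and $\Pi'\to\Pi$, every limit point $u'$ of $u(\Pi')$ is thus a unit vector with $\ell\cdot u'\ge0$ whenever $\ell\cdot u(\Pi)>0$. This forces $u'=u(\Pi)$. ∎

### A.4. *Construction of the weights*

If $S\perp T$ and $u(S)$, $u(T)$ are independent, the coefficient of $u(S)$ in $u(S+T)$ is unique and positive. We call it $\kappa(S,S+T)$.

Call a ray $a$ *regular* in a plane $\Pi$ containing it if $u(a)$ and $u(\Pi\ominus a)$ are independent. Let $D$ be the set of pairs $(a,b)$ of distinct rays that are both regular in $a+b$. By Lemma 2, $D$ is open and dense. By Lemma 3, the positive function

$$r(a,b)=\frac{\kappa(a,a+b)}{\kappa(b,a+b)} \tag{A 3}$$

is continuous on $D$.

Take linearly independent rays $a,b,c$ such that orthonormalising them in any order gives three independent values of $u$. Such triples are dense, by Lemma 2. Put $\Pi=a+b$ and $W=\Pi+c$, and expand $u(W)$ in the independent vectors $u(a)$, $u(\Pi\ominus a)$, $u(W\ominus\Pi)$. We can find the coefficient of $u(a)$ from (A 2) by first splitting off either $a$ or $\Pi$. Comparing the two results gives

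$$\kappa(a,W)=\kappa(a,\Pi)\,\kappa(\Pi,W).$$

The same holds for $b$, so $r(a,b)=\kappa(a,W)/\kappa(b,W)$. Treating the other two pairs likewise, we find

$$r(a,b)=\frac{r(a,c)}{r(b,c)}. \tag{A 4}$$

By continuity, (A 4) holds whenever its three pairs lie in $D$.

For each non-empty set $U$ in a countable base of open sets, the rays $c$ with $(a,c)\in D$ for some $a\in U$ form an open dense set. Baire's theorem gives a ray $c$ lying in all these sets. For this $c$, the set $\Omega=\{a:(a,c)\in D\}$ is open and dense. On $\Omega$ we define the continuous function

$$M(a)=r(a,c)\,u(a), \tag{A 5}$$

which is a positive multiple of $v(a)$.

By (A 3) and (A 4), the ratio $r(a,c)/\kappa(a,\Pi)$ has a single value $\mu(\Pi)$ for all rays $a\in\Omega$ that are regular in $\Pi$. Call a basis $(a,a')$ of $\Pi$ *good* if both members are of this kind. For a good basis, $M(a)+M(a')=\mu(\Pi)u(\Pi)$. Any two good bases of the same plane therefore satisfy

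$$M(a)+M(a')=M(b)+M(b'). \tag{A 6}$$

### A.5. *Extension to all rays*

Good bases form an open dense set among orthonormal pairs of vectors. A change of basis by a fixed $2\times2$ unitary matrix is a homeomorphism of the space of such pairs. Any two bases of a plane can thus be approximated together by two good bases of a nearby plane.

Let $\Omega'$ be the largest open set to which $M$ extends continuously. It exists because continuous extensions from a dense set agree on overlaps. By the approximation just described, (A 6) holds whenever its four rays lie in $\Omega'$.

Suppose that $a$ is orthogonal to some ray of $\Omega'$. Let $N$ be the open set of rays neither equal nor orthogonal to $a$. The map $b\mapsto(a+b)\ominus b$ is a continuous involution of $N$. Hence the rays $b$ for which both $b$ and $(a+b)\ominus b$ lie in $\Omega'$ are dense in $N$. Those for which $(a+b)\ominus a$ lies in $\Omega'$ form a non-empty open subset of $N$. Choose $b$ with both properties. Then

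$$x\mapsto M(b)+M\big((x+b)\ominus b\big)-M\big((x+b)\ominus x\big)$$

is defined and continuous near $a$, and by (A 6) it equals $M(x)$ for $x\in\Omega$. Thus $a\in\Omega'$. Two applications of this step show that $\Omega'$ contains every ray.

Any two bases of a finite-dimensional subspace are linked by finitely many changes within planes. By (A 6), each component of $M$ therefore has the same sum over all bases of that subspace. Gleason's theorem [5] states that, in dimension at least three, a non-negative function with this property is a Hermitian form. Our functions are continuous, so on the subspace we can make them non-negative by adding a constant.

Each component of $M$ is thus a Hermitian form $q$ on every finite-dimensional subspace, and hence on the whole space. Continuity at a unit vector $\psi$, together with the identity

$$2q(\phi)=q(\psi+\phi)+q(\psi-\phi)-2q(\psi), \tag{A 7}$$

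shows that $q$ is bounded. We conclude that $M_r(a)=\langle a|\hat L_r|a\rangle$ with $\hat L_r$ bounded and Hermitian.

### A.6. *Agreement of signs*

Fix $\ell$ and put $f=\ell\cdot v$ and $q=\ell\cdot M$. These functions have the same sign on the dense set $\Omega$. We must show that they have the same sign everywhere.

If $f(a)>0$, then $q\ge0$ near $a$. Were $q(a)$ zero, (A 7) would give $q\ge0$ everywhere. Then $f\ge0$ everywhere, contrary to balance. Applying the same reasoning to $-f$, we have

$$f(a)>0\Rightarrow q(a)>0,\qquad f(a)<0\Rightarrow q(a)<0. \tag{A 8}$$

It remains to exclude *exceptional* rays, those with $f=0$ and $q\ne0$. They lie outside $\Omega$, so they fill no non-empty open set. Suppose that $a$ is exceptional, with $q(a)>0$ say, and put $t(c)=q(a)+q(c)$ for $c\perp a$. The plane $a+c$ has a basis on which both values of $q$ equal $t(c)/2$.

We claim that there is no non-empty, relatively open set $O$ of rays in $a^\perp$ on which

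$$s_f(a+c)=0\quad\text{and}\quad t(c)\ne0. \tag{A 9}$$

Given such a set, consider the rays $b\ne a$ for which $c=(a+b)\ominus a$ lies in $O$ and $q(b)$ lies strictly between $0$ and $t(c)$. They form a non-empty open set. For each of them, $q$ has the same strict sign at $b$ and at $(a+b)\ominus b$. By (A 8), $f$ does not take both signs on this basis, so $s_f(a+c)=0$ gives $f(b)=0$. All these rays would be exceptional, which proves the claim.

Suppose that $f$ takes both signs on $a^\perp$. Then so does $q$, and the set $O=\{c\perp a:-q(a)<q(c)<0\}$ is non-empty and relatively open. For $c\in O$ we have $f(a)=0$ and $f(c)\le0$, so $s_f(a+c)\le0$. Also $t(c)>0$, so the plane has a basis on which $q>0$ and hence $f\ge0$, giving $s_f(a+c)\ge0$. This contradicts the claim.

Thus $f$ does not take both signs on $a^\perp$, and balance makes it vanish there. Then $s_f(a+c)=0$ for all $c\perp a$, and the claim forces $t=0$ throughout $a^\perp$. So every ray $c$ orthogonal to an exceptional ray $a$ is exceptional, with $q(c)=-q(a)$. For three mutually orthogonal rays $a,b,c$ this gives both $q(c)=-q(a)$ and $q(c)=-q(b)=q(a)$, a contradiction.

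Hence $\ell\cdot v(a)$ and $\ell\cdot M(a)$ have the same sign for every $\ell$ and every ray $a$. It follows that $v(a)=\lambda(a)M(a)$ with $\lambda(a)>0$, where we take $\lambda(a)=1$ if both vectors vanish. This is (5). ∎
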